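\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,microtype}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gf}{\varphi}
\newcommand{\nsgp}{\mathrel{\triangleleft}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title{Rank and Fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kielak and Fisher determined when a RFRS group virtually maps onto $\zz$ with kernel of type $FP_n(\F)$. We determine when it virtually maps onto $\zz^k$ with such a kernel, for every $k$. If the group contains no $\zz^2$, we show that the case $k=2$ implies all the others.
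\end{abstract}
\maketitle

\section{Introduction}

There are few general ways to find normal subgroups with good finiteness properties. For residually finite rationally solvable (RFRS) groups, $L^2$-homology provides one. Fix a field $\F$ and an integer $n\ge 1$. By work of Jaikin-Zapirain \cite{j21}, the group ring $\F K$ of a RFRS group $K$ lies in a canonical skew field $D_K$. The numbers $b_i(K)=\dim_{D_K}H_i(K;D_K)$ are the $L^2$-Betti numbers of $K$ when $\F=\qq$. We call $K$ \emph{$n$-acyclic} if $b_i(K)=0$ for $i\le n$. This is a commensurability invariant, so it makes sense for virtually RFRS groups. The following theorem is due to Kielak for $n=1$ and to Fisher in general, and Okun and Schreve \cite{os} gave a simpler proof.

\begin{Theorem}[\cite{k20,f24}]\label{t:KF}
A virtually RFRS group of type $FP_n(\F)$ is $n$-acyclic if and only if it has a finite index subgroup which maps onto $\zz$ with kernel of type $FP_n(\F)$.
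\end{Theorem}

Our aim is to replace $\zz$ by $\zz^k$. A \emph{virtual fibering of rank $k$} of $G$ is a homomorphism $\gf:H\to\zz^k$, defined on a finite index subgroup of $G$, whose image has finite index and whose kernel is of type $FP_n(\F)$.

\begin{Theorem}\label{t:main}
Let $G$ be a virtually RFRS group of type $FP_n(\F)$, and let $k\ge1$. The following are equivalent:
\begin{enumerate}
\item $G$ has a virtual fibering of rank $k$.
\item For every finite index subgroup $H<G$ and every homomorphism $\chi:H\to\zz^{k-1}$, the kernel of $\chi$ is $n$-acyclic.
\end{enumerate}
If they hold, then every virtual fibering of rank $j<k$ agrees, on a finite index subgroup, with the first $j$ coordinates of one of rank $k$.
\end{Theorem}

For $k=1$ this is Theorem \ref{t:KF}. The kernels in (2) need not be finitely generated, and both quantifiers there are needed. The group $F_2\times\zz$ has a character whose kernel $F_\infty\times\zz$ is $1$-acyclic, but the projection to $\zz$ shows that it has no virtual fibering of rank $2$. The Klein bottle group has no virtual fibering of rank $3$, although each of its own maps to $\zz^2$ has $n$-acyclic kernel.

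Fisher, Italiano and Kielak \cite{fik} extended Theorem \ref{t:KF} to group pairs and to several fields at once, still with target $\zz$; see also the survey \cite{k25}. In higher rank, Meier, Meinert and VanWyk \cite{mmv} computed the finiteness properties of coabelian subgroups of right-angled Artin groups, and Kropholler and Llosa Isenrich \cite{kl} built hyperbolic groups mapping onto $\zz^k$ with finitely presented kernel. We know of no earlier virtual fibering criterion for RFRS groups with $k\ge2$.

Let $\rho_n(G)\in\{0,1,\dots,\infty\}$ be the supremum of the ranks of virtual fiberings of $G$. By Theorem \ref{t:main}, one reaches $\rho_n(G)$ by adding one character at a time, and no choice made along the way can be a wrong one. It remains to understand what makes this process stop. It turns out that it can only stop after rank one if $G$ has noncyclic abelian subgroups. We say that a virtual fibering of rank $j$ \emph{virtually splits} if it is injective on some subgroup isomorphic to $\zz^j$.

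\begin{Theorem}\label{t:flat}
Let $G$ be a virtually RFRS group of type $FP_n(\F)$, and suppose that $\rho=\rho_n(G)$ is finite.
\begin{enumerate}
\item If $\rho\ge2$, then $G$ contains $\zz^2$.
\item If $G$ is virtually residually torsion-free nilpotent, then every virtual fibering of $G$ virtually splits. In particular, $G$ contains $\zz^\rho$.
\end{enumerate}
\end{Theorem}

Part (2) covers all virtually special groups of type $FP_n(\F)$: these virtually embed in right-angled Artin groups \cite{hw}, which are virtually RFRS \cite{a08} and residually torsion-free nilpotent \cite{dk}. The rank in (2) is optimal, since $\rho_n(\zz^k)=k$. Part (1) makes the criterion much simpler for groups without $\zz^2$, and in particular for hyperbolic groups.

\begin{corollary}\label{c:hyp}
Let $G$ be a virtually RFRS group of type $FP_n(\F)$ which does not contain $\zz^2$. The following are equivalent:
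\begin{enumerate}
\item $G$ has virtual fiberings of every rank.
\item $G$ has a virtual fibering of rank $2$.
\item Every character $H\to\zz$ of every finite index subgroup has $n$-acyclic kernel.
\item Some virtual fibering of rank $1$ has $n$-acyclic kernel.
\end{enumerate}
\end{corollary}

So for these groups $\rho_n$ is $0$, $1$ or $\infty$. For $n=1$, the three values are taken by $F_2$, by closed hyperbolic $3$-manifold groups \cite{a13}, and by the virtually special Rips construction of \cite{hw} applied to $\zz^2$. We have not been able to decide whether Theorem \ref{t:flat}(2) holds for all RFRS groups.

The proof of Theorem \ref{t:main} has two ingredients. The kernel of a fibering may itself virtually fiber, but its fibering characters have no reason to extend to the ambient group. We get characters that do extend by applying the chain complex form of Theorem \ref{t:KF}, from \cite{os}, to an induced resolution. This is close to the treatment of peripheral subgroups in \cite{fik}. The converse is a Gelfand--Kirillov type growth estimate over a crossed product, of the kind used by Brookes and Groves \cite{bg00}.

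Theorem \ref{t:flat} takes more work. The kernel $N$ of a fibering of maximal rank has a finite nonzero Betti number, so $G$ virtually acts semilinearly on a finite dimensional $D_N$-vector space. We have to extract commuting group elements from this action. For (2) we use valuations and Newton polygons, in the spirit of \cite{bg84,bg00}, and descend a central series of $N$. The descent produces actual group elements because only finitely many leading terms are involved, an idea borrowed from \cite[Theorem 5.1]{os}. For a general RFRS group, invariant valuations are not available. There we move the action into a Novikov ring and use a version of the Reidemeister trace from fixed point theory, compare \cite{gn}.

\section{Skew fields and Novikov rings}

We follow the notation of \cite{os}. A crossed product of a ring $R$ with a group $Q$ is written $R*Q$. Orders on groups are invariant on both sides, and if $Q$ is ordered then $R*_<Q$ is the Malcev--Neumann ring of series with well-ordered support. For a character $\psi:G\to\zz$, the \emph{Novikov ring} $\F G^\psi$ consists of the series on $G$ having finitely many terms in each set $\psi^{-1}(-\infty,t]$.

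Suppose $G$ is RFRS or orderable; both conditions pass to subgroups. Then $\F G$ generates a \emph{Linnell} skew field $D_G$. This means that for each $K<G$, elements of distinct cosets $Kg$ are left linearly independent over the division closure of $\F K$. Such a skew field is unique up to isomorphism fixing $\F G$. We use the following facts, for which see \cite{j21} and \cite[Section 3]{os}.

\begin{lemma}\label{l:facts}
Let $G$ be RFRS or orderable, and let $K<G$.
\begin{enumerate}
\item The division closure of $\F K$ in $D_G$ is $D_K$.
\item If $K$ is normal, then $D_K$ and $G$ generate a crossed product $D_K*G/K$. If $G/K$ is finite, this is $D_G$. If $G/K\cong\zz^r$, it is a Noetherian domain whose Ore localization is $D_G$.
\item For any order on $G$, $D_G$ is the division closure of $\F G$ in $\F*_<G$.
\item If $\psi:G\onto\zz$ has kernel $J$, then $D_G$ is the division closure of $\F G$ in the skew field $D_J*_<\zz$, which also contains $\F G^\psi=\F J*_<\zz$.
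\end{enumerate}
\end{lemma}

If $\F_0$ is the prime field of $\F$, then the division closure of $\F_0G$ in $D_G$ is again Linnell. Hence $b_i(G)$ depends only on the characteristic of $\F$.

\begin{lemma}\label{l:shapiro}
Let $G$ be as above and $K\nsgp G$. Then $H_i(K;D_K)$ is a left $D_K*G/K$-module. For $K<L<G$, its restriction to $D_K*L/K$ is $H_i(L;D_K*L/K)$.
\end{lemma}
\begin{proof}
Let $P_*$ be a free $\F G$-resolution of $\F$. We have $D_K*L/K=D_K\otimes_{\F K}\F L$, and likewise for $G$. So the natural maps
\[
D_K\otimes_{\F K}P_*\to (D_K*L/K)\otimes_{\F L}P_*\to (D_K*G/K)\otimes_{\F G}P_*
\]
are isomorphisms, and the second one is linear over $D_K*L/K$.
\end{proof}

In particular, if $G/K$ is finite then $b_i(K)=[G:K]\,b_i(G)$, which gives the commensurability invariance mentioned above.

We need two results connecting $D_G$ to Novikov rings, both going back to \cite{k20} and the appendix of \cite{j21}. The first is contained in \cite[Corollary 7.2]{os}, and the second is the Claim in the proof of \cite[Theorem 7.1]{os}.

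\begin{Theorem}\label{t:OS}
Let $G$ be a nontrivial finitely generated RFRS group.
\begin{enumerate}
\item Let $C_*$ be a nonnegative complex of free $\F G$-modules, finitely generated in degrees $\le n$, with $H_i(D_G\otimes_{\F G}C_*)=0$ for $i\le n$. Then there are a finite index subgroup $H$ and $\psi:H\to\zz$ with $H_i(\F H^{\pm\psi}\otimes_{\F H}C_*)=0$ for $i\le n$.
\item Given finitely many elements of $D_G$, there are a finite index subgroup $H\nsgp G$ and $\psi:H\onto\zz$ with the following property. Right multiplication by each of the elements on the left $D_H$-space $D_G$, written in any basis of coset representatives, has entries in $D_H\cap\F H^\psi$.
\end{enumerate}
\end{Theorem}

The intersection in (2) is taken as in Lemma \ref{l:facts}(4). Finally, we use Sikorav's theorem in the following form.

\begin{Theorem}[{\cite[Theorems 5.3 and 6.5]{f24}}]\label{t:sikorav}
Let $K$ be a group of type $FP_n(\F)$ and $\psi:K\to\zz$ a nonzero character. Then $\ker\psi$ is of type $FP_n(\F)$ if and only if $H_i(K;\F K^{\pm\psi})=0$ for $i\le n$.
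\end{Theorem}

\section{Fiberings of higher rank}

We first show that an acyclic subgroup can be fibered by a virtual character of the ambient group.

\begin{Prop}\label{p:relative}
Let $G$ be a finitely generated RFRS group, and let $N<G$ be $n$-acyclic and of type $FP_n(\F)$. Then there are a finite index subgroup $H<G$ and $\psi:H\to\zz$ whose restriction to $N\cap H$ is nonzero and has kernel of type $FP_n(\F)$.
\end{Prop}
\begin{proof}
Let $P_*$ be a free $\F N$-resolution of $\F$ which is finitely generated in degrees $\le n$, and put $C_*=\F G\otimes_{\F N}P_*$. Then
\[
H_i(D_G\otimes_{\F G}C_*)=D_G\otimes_{D_N}H_i(N;D_N)=0\qquad\text{for } i\le n.
\]
Take $H$ and $\psi$ from Theorem \ref{t:OS}(1), and set $N'=N\cap H$. The double coset $HN$ spans a direct summand $\F H\otimes_{\F N'}\F N$ of the $(\F H,\F N)$-bimodule $\F G$. So $\F H\otimes_{\F N'}P_*$ is a summand of $C_*$ over $\F H$, and $H_i(N';\F H^{\pm\psi})=0$ for $i\le n$.

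As observed in \cite{fik}, restricting series to $N'$ is a retraction of right $\F N'$-modules $\F H^{\pm\psi}\to(\F N')^{\pm\psi}$. Therefore $H_i(N';(\F N')^{\pm\psi})=0$ for $i\le n$. If $\psi$ vanished on $N'$, this would say that $H_0(N';\F N')=\F$ is zero. So $\psi$ is nonzero on $N'$, and Theorem \ref{t:sikorav} applies.
\end{proof}

\begin{lemma}\label{l:extend}
Let $G$ be finitely generated and virtually RFRS, and let $\gf$ be a virtual fibering of rank $j\ge 0$ with $n$-acyclic kernel. Then $G$ has a virtual fibering of rank $j+1$ of the form $(\gf,\psi)$.
\end{lemma}
\begin{proof}
We may assume that $\gf$ is defined on $G$ and that $G$ is RFRS. Apply Proposition \ref{p:relative} to $N=\ker\gf$. The image of $(\gf,\psi):H\to\zz^{j+1}$ has rank $j+1$ because $\psi$ is nonzero on $N\cap H$, and the kernel is $\ker(\psi|_{N\cap H})$.
\end{proof}

For the converse, we show that one fibering controls the kernels of all maps of smaller rank, whether or not they factor through it.

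\begin{Prop}\label{p:growth}
Let $H$ be RFRS, and let $\gf:H\to\zz^k$ have finite index image and kernel of type $FP_n(\F)$. Then the kernel of every $\chi:H\to\zz^{k-1}$ is $n$-acyclic.
\end{Prop}
\begin{proof}
Put $N=\ker\gf$, $L=\ker\chi$ and $K=N\cap L$. The group $Q=H/K$ is free abelian of some finite rank $r$. Its subgroup $B=N/K$ has rank $r-k$, while $L/K$ has rank at least $r-k+1$.

Fix $i\le n$ and consider the $D_K*Q$-module $M=H_i(K;D_K)$. By Lemma \ref{l:shapiro}, $M=H_i(N;D_K*B)$. Since $N$ is of type $FP_n(\F)$ and $D_K*B$ is Noetherian, $M$ is finitely generated over $D_K*B$.

Let $x\in M$, and choose a finite dimensional $D_K$-subspace $M_0\ni x$ which generates $M$ over $D_K*B$. The group $Q$ acts on the set of $D_K$-subspaces of $M$. For $X\subset Q$, write $XM_0$ for the sum of the subspaces $qM_0$, $q\in X$. Let $S$ and $T$ be finite symmetric generating sets of $Q$ and $B$, both containing $1$. Then $SM_0\subset T^cM_0$ for some $c$. Since $Q$ is abelian, induction gives $S^sM_0\subset T^{cs}M_0$ for all $s$. Hence
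\[
\dim_{D_K}S^sM_0=O(s^{r-k}).
\]
If no nonzero element of $D_K*L/K$ annihilated $x$, this dimension would be at least $|S^s\cap L/K|$, which is bounded below by a positive multiple of $s^{r-k+1}$. So $M$ is a torsion module over $D_K*L/K$. Ore localization is flat, so by Lemmas \ref{l:facts}(2) and \ref{l:shapiro},
\[
H_i(L;D_L)=D_L\otimes_{D_K*L/K}M=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (1), and let $\chi$ be as in (2). Restrict $\chi$ and the fibering to a common RFRS subgroup of finite index. This replaces $\ker\chi$ by a finite index subgroup, which is $n$-acyclic by Proposition \ref{p:growth}.

Assume (2). Then every virtual fibering of rank $j<k$ has $n$-acyclic kernel, as $\zz^j$ embeds in $\zz^{k-1}$. By Lemma \ref{l:extend} it extends to rank $j+1$, and by repetition to rank $k$. This proves the last statement. Starting with the fibering $G\to\zz^0$ gives (1).
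\end{proof}

It follows that $\rho_n$ is additive, and that allowing polycyclic quotients gives nothing new.

\begin{corollary}\label{c:add}
Let $G$ be virtually RFRS of type $FP_n(\F)$.
\begin{enumerate}
\item A virtual fibering has rank $\rho_n(G)$ if and only if its kernel is not $n$-acyclic.
\item If $N\nsgp G$ is of type $FP_n(\F)$ and $G/N$ is virtually polycyclic of Hirsch length $h$, then $\rho_n(G)=\rho_n(N)+h$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let the rank be $j$. If the kernel is $n$-acyclic, then $\rho_n(G)>j$ by Lemma \ref{l:extend}. Otherwise $\rho_n(G)\le j$ by Theorem \ref{t:main}.

(2) Note that $\rho_n$ is a commensurability invariant, and that all subgroups between $N$ and $G$ are of type $FP_n(\F)$. So by induction we may assume that $N$ is the kernel of $\gf:G\onto\zz$. If $\rho_n(G)\ge m+1$, then $\gf$ extends to a virtual fibering $(\gf,\psi)$ of rank $m+1$, and $\psi$ restricts to a virtual fibering of $N$ of rank $m$. If $\rho_n(G)=m+1$, then the kernel of this restriction is not $n$-acyclic, so $\rho_n(N)=m$. Both steps use (1).
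\end{proof}

\section{Invariant norms}

In this section $E$ is a skew field which is complete for a discrete valuation $\nu:E^\times\onto\zz$. A \emph{norm} on a left $E$-space $V$ is a function $\mu:V\to\rr\cup\{\infty\}$, finite on nonzero vectors, with
\[
\mu(ax)=\nu(a)+\mu(x),\qquad \mu(x+y)\ge\min(\mu(x),\mu(y)).
\]
Since $E$ is complete, any two norms on a finite dimensional space define the same topology \cite[I, \S2, no.~3]{bou}, so their difference on nonzero vectors is bounded. We call an additive bijection $t$ of $V$ \emph{admissible} if $t(ax)=\sigma(a)\,tx$ for an automorphism $\sigma$ of $E$ preserving $\nu$. In that case $x\mapsto\mu(tx)$ is again a norm.

The next lemma is the familiar description of the smallest slope of a Newton polygon.

\begin{lemma}\label{l:slope}
Let $V\ne0$ be finite dimensional with norm $\mu$, and let $t$ be admissible. There is $\lambda\in\qq$ such that the sequence $\mu(t^ly)-l\lambda$, $l\ge0$, is bounded below for every $y\in V$, and has finite lower limit for some $y$.
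\end{lemma}
\begin{proof}
Fix $x\ne0$, and let $d$ be least such that there is a relation
\begin{equation}\label{e:rel}
t^dx=\sum_{s<d}a_st^sx.
\end{equation}
Put $\lambda_x=\min_s\nu(a_s)/(d-s)$, which is finite since $t^dx\neq0$. Thus the numbers $\epsilon_s=\nu(a_s)-(d-s)\lambda_x$ are nonnegative, and there is a least $r$ with $\epsilon_r=0$. On the $t$-invariant span of $x,\dots,t^{d-1}x$, consider the norm
\[
\mu_x\Bigl(\sum c_st^sx\Bigr)=\min_s\bigl(\nu(c_s)+s\lambda_x\bigr),
\]
and put $u_l=\mu_x(t^lx)-l\lambda_x$. Then $u_l=0$ for $l<d$. Apply $t^m$ to \eqref{e:rel}. After subtracting $(m+d)\lambda_x$, the left side has norm $u_{m+d}$ and the terms on the right have norms $\epsilon_s+u_{m+s}$. So $u_l\ge0$ for all $l$ by induction.

We claim that $u_l=0$ infinitely often. If $l$ is the last zero, then $l\ge d-1\ge r$, and we take $m=l-r$ above. The term $s=r$ has value $0$. The terms with $s<r$ have $\epsilon_s>0$, and the terms with $s>r$ and the left side involve indices larger than $l$. So all these have positive value, which contradicts the ultrametric inequality.

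Comparing norms, $\mu(t^lx)-l\lambda_x$ is bounded below and has finite lower limit. Now let $\lambda$ be the minimum of $\lambda_x$ over a basis of $V$. For $y=\sum c_xx$ we have $\mu(t^ly)\ge\min_x(\nu(c_x)+\mu(t^lx))$, and the lemma follows.
\end{proof}

\begin{Prop}\label{p:norm}
Let $E*Q$ be a crossed product, with $Q$ finitely generated abelian, whose structure automorphisms preserve $\nu$. Let $\Gamma$ be its group of homogeneous units, so that $\Gamma/E^\times=Q$. Let $V\ne0$ be an $E*Q$-module of finite dimension over $E$. Then there are a nonzero quotient module $\overline V$, a norm $\mu$ on $\overline V$, and a homomorphism $w:\Gamma\to\rr$ extending $\nu$, such that
\[
\mu(\gamma y)=w(\gamma)+\mu(y)\qquad\text{for all }\gamma\in\Gamma,\ y\in\overline V.
\]
\end{Prop}
\begin{proof}
Say that $\gamma$ \emph{shifts} a norm $\mu$ if $\mu(\gamma y)-\mu(y)$ is constant on nonzero vectors. Such elements form a subgroup containing $E^\times$, on which the constant is a homomorphism extending $\nu$. Since $Q$ is finitely generated, it suffices to prove the following. Given a norm $\mu$ on $V$ and $t\in\Gamma$, some nonzero quotient of $V$ has a norm shifted by $t$ and by all elements which shift $\mu$.

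Take $\lambda$ from Lemma \ref{l:slope}, and put
\[
u_l(y)=\mu(t^ly)-l\lambda,\qquad \mu'(y)=\liminf_{l\to\infty}u_l(y)\in\rr\cup\{\infty\}.
\]
Then $\mu'$ satisfies the two displayed axioms for a norm, it is finite on some vector $y_0$, and $\mu'(ty)=\lambda+\mu'(y)$.

Let $\gamma\in\Gamma$. Since $Q$ is abelian, $t^l\gamma=c_l\gamma t^l$ with $c_l\in E^\times$. Since conjugation by $t$ preserves $\nu$, we have $\nu(c_l)=l\kappa$, where $\kappa=\nu(c_1)$. So for $y\neq0$,
\begin{equation}\label{e:kappa}
u_l(\gamma y)=l\kappa+\mu(\gamma t^ly)-l\lambda=l\kappa+u_l(y)+O(1).
\end{equation}
If $\kappa<0$, taking $y=y_0$ shows that $u_l(\gamma y_0)$ is not bounded below. If $\kappa>0$, taking $y=\gamma^{-1}y_0$ shows that $u_l(\gamma^{-1}y_0)$ is not bounded below. Hence $\kappa=0$.

Now \eqref{e:kappa} shows that the proper subspace $V_\infty=\{\mu'=\infty\}$ is $\Gamma$-invariant. It also shows that if $\gamma$ shifts $\mu$, then it shifts $\mu'$ by the same constant. So $\mu'$ induces the required norm on $V/V_\infty$.
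\end{proof}

\section{Orders and splittings}

Groups which are residually torsion-free nilpotent are orderable, so they have Linnell skew fields. The next theorem does not use the RFRS condition.

\begin{Theorem}\label{t:split}
Let $G$ be finitely generated and residually torsion-free nilpotent, and let $\gf:G\onto\zz^k$ have kernel $N$. Suppose that $D_N*\zz^k$ has a nonzero module $V$ of finite dimension over $D_N$. Then $\gf$ is injective on a subgroup isomorphic to $\zz^k$.
\end{Theorem}
\begin{proof}
Intersect $N$ with the rational lower central series of $G$, and refine. This gives a finite or infinite chain $N=K_0>K_1>\cdots$ of normal subgroups of $G$ with
\[
K_j/K_{j+1}\cong\zz,\qquad [G,K_j]<K_{j+1},\qquad \textstyle\bigcap K_j=1.
\]
Fix maps $\nu_j:K_j\onto\zz$ with kernel $K_{j+1}$. Declare $g\in K_j-K_{j+1}$ to be positive if $\nu_j(g)>0$. This defines an order on $N$ which is invariant under conjugation by $G$, so $G$ acts on the skew fields $E_j=\F*_<K_j$.

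By \cite[Lemma 2.8(2)]{os}, $E_j=E_{j+1}*_<\zz$. Evaluating $\nu_j$ on the least element of the support therefore gives a complete discrete valuation on $E_j$, which we also call $\nu_j$. Its residue field is $E_{j+1}$, and the residue map restricts a series to $K_{j+1}$. The valuation is $G$-invariant and the residue map is $G$-equivariant.

We construct subgroups $G=G_0>G_1>\cdots$ with $G_j\cap N=K_j$, together with modules $V_j$ over $E_j*G_j/K_j$. Each $V_j$ will have finite dimension over $E_j$ and be generated by a vector $x_j\ne0$. To start, $D_N<E_0$ by Lemma \ref{l:facts}(3), and $G$ acts on $E_0\otimes_{D_N}V$ by $g(a\otimes v)=gag^{-1}\otimes gv$. Let $V_0$ be the submodule generated by any $x_0\ne0$.

Suppose that $V_j$ has been constructed and $K_j\ne1$. The group $G_j/K_j$ embeds in $\zz^k$, so Proposition \ref{p:norm} gives a quotient $\overline V_j$, a norm $\mu$ and a homomorphism $w$. Since $x_j$ generates $V_j$, its image $\bar x_j$ is nonzero. After adding a constant to $\mu$, we may assume that $\mu(\bar x_j)=0$. Put
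\[
G_{j+1}=\ker(w|_{G_j}),\qquad W=\{\mu\ge0\}/\{\mu>0\}.
\]
As $w$ extends $\nu_j$, we have $G_{j+1}\cap N=K_{j+1}$, and $W$ is a module over $E_{j+1}*G_{j+1}/K_{j+1}$. It is finite dimensional, since vectors with $E_{j+1}$-independent images in $W$ are $E_j$-independent. Let $x_{j+1}\ne0$ be the class of $\bar x_j$, and let $V_{j+1}$ be the submodule of $W$ that it generates.

The subgroup $A=\bigcap G_j$ meets $N$ trivially, so $\gf$ is injective on $A$. It remains to show that $\gf(A)$ contains a nonzero multiple of each basis vector $e$ of $\zz^k$.

Fix $e$. Call a nonempty finite set $S\subset G_j$ a \emph{relation for $x_j$} if $\gf$ maps $S$ injectively into $\zz e$ and
\begin{equation}\label{e:relation}
\sum_{g\in S}a_g\,gx_j=0
\end{equation}
for some $a_g\in E_j^\times$, each having $1$ as the least element of its support. Since $x_j\ne0$, a relation has at least two elements. There is a relation $S_0$ for $x_0$. Indeed, if $\gf(t)=e$ then the vectors $t^lx_0$ are dependent over $E_0$, and we can move the leading group element of each nonzero coefficient into $t^l$.

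Given a relation $S_j$ for $x_j$, choose $g_0\in S_j$ minimizing $w$. Apply $g_0^{-1}$ to \eqref{e:relation} and pass to $\overline V_j$. The term indexed by $g$ becomes $(g_0^{-1}a_gg_0)\,g_0^{-1}g\,\bar x_j$, which has norm $w(g)-w(g_0)\ge0$. The coefficient $g_0^{-1}a_gg_0$ still has least element $1$, and so does its residue. Passing to $W$, we see that
\[
S_{j+1}=\{g_0^{-1}g : g\in S_j,\ w(g)=w(g_0)\}
\]
is a relation for $x_{j+1}$.

The sets $\{g^{-1}h: g,h\in S_j,\ g\ne h\}\subset G_j$ are finite, nonempty, and decreasing in $j$. So they have a common element. It lies in $A$, and $\gf$ maps it to a nonzero multiple of $e$.
\end{proof}

In a RFRS group, the characters which play the role of $\nu_j$ are only invariant under finite index subgroups, and the indices may be unbounded. The finite set $S_0$ does not survive the passage to these subgroups, so we need a different argument.

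\section{Traces and centralizers}

Throughout this section $G$ is a finitely generated RFRS group, and $\gf:G\onto\zz^k$ has kernel $N$, with $k\ge1$. We assume that $D_N*\zz^k$ has a nonzero module $V$ of finite dimension over $D_N$. We first turn $V$ into commuting matrices over a Novikov ring.

\begin{lemma}\label{l:matrices}
There are a finite index subgroup $H\nsgp G$, a character $\psi:H\onto\zz$, an integer $M\ge1$ and a homomorphism $Y:\gf(H)\to\GL_M(\F H^\psi)$ such that the entries of $Y(a)$ are supported in $H\cap\gf^{-1}(a)$.
\end{lemma}
\begin{proof}
Let $v$ be a column whose $m$ entries form a basis of $V$. Given $a\in\zz^k$, choose $g\in\gf^{-1}(a)$. The column $gv$ is also a basis, so there is a unique matrix $X(a)$ with entries in $D_Ng$ such that $X(a)v=v$. Uniqueness gives $X(0)=I$ and $X(a)X(b)=X(a+b)$. So $X$ is a homomorphism $\zz^k\to\GL_m(D_G)$.

Apply Theorem \ref{t:OS}(2) to the entries of the matrices $X(\pm e)$, where $e$ runs over a basis of $\zz^k$. We get $H$ and $\psi$ such that right multiplication by every $X(a)$ on the left $D_H$-space $D_G^m$ has entries in $D_H\cap\F H^\psi$. Put $N'=N\cap H$. We use coset representatives for $H$ which include a set $T$ of coset representatives for $N'$ in $N$.

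Let $h\in H$ and $a=\gf(h)$. If $s\in T$ and $f$ is an entry of $X(a)$, then
\[
sf\in D_Nh=hD_N=\bigoplus_{s'\in T}D_{N'}h\,s'.
\]
So $X(a)$ preserves the subspace $(\bigoplus_{s\in T}D_Hs)^m$, and its matrix $Y(a)$ on this subspace has entries in $(D_{N'}\cap\F H^\psi)h$.

It remains to check that elements of $D_{N'}\cap\F H^\psi$ are supported in $N'$. Let $J=\ker\psi$. Inside $D_J*_<\zz$, the skew subfield $D_{J\cap N'}*_<\psi(N')$ contains $\F N'$, and hence contains $D_{N'}$. If one of its elements lies in $\F H^\psi$, then its coefficients lie in $D_{J\cap N'}\cap\F J$. This intersection is $\F[J\cap N']$ by the Linnell property.
\end{proof}

Next we define the traces. Suppose $\F$ is a prime field of characteristic $p\ge0$. Put $\cO=\qq$ if $p=0$ and $\cO=\zz_{(p)}$ otherwise, so that $\F=\cO/p\cO$. Let $L$ be a group with a character $\psi:L\to\zz$, possibly zero, and let $c$ be a conjugacy class of $L$. Since $\psi$ is constant on $c$, a series $f\in\cO L^\psi$ has finitely many terms in $c$. Let $f[c]$ be the sum of their coefficients. Then $(ff')[c]=(f'f)[c]$, so $\tr(UU')[c]=\tr(U'U)[c]$ for square matrices $U,U'$.

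In positive characteristic all powers of an invertible matrix can have zero trace, so we work with lifts. For a square matrix $Y$ over $\F L^\psi$ and $l\ge1$, choose a lift $\widetilde Y$ over $\cO L^\psi$ and put
\[
\tau_{c,l}(Y)=\tr(\widetilde Y^l)[c]\in\cO/pl\cO .
\]

\begin{lemma}\label{l:trace}
The element $\tau_{c,l}(Y)$ does not depend on the lift, and is unchanged by conjugating $Y$ by an invertible matrix over $\F L^\psi$. If $Y$ is invertible, then $\tau_{c,l}(Y)\ne0$ for some $c$ and $l$.
\end{lemma}
\begin{proof}
For $p>0$, independence of the lift is the usual Gauss congruence. Expand $(\widetilde Y+pB)^l$ into words, and group the words into orbits under cyclic rotation. Words in the same orbit have the same value of $\tr(\cdot)[c]$. A word which involves $B$ and has orbit of size $d$ is an $(l/d)$-th power, so it involves $B$ at least $l/d$ times. Its orbit therefore contributes a multiple of $dp^{l/d}$. This lies in $pl\cO$, because the $p$-adic valuation of $l/d$ is less than $l/d$.

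It follows that $\tau_{c,l}(UU')=\tau_{c,l}(U'U)$, which gives conjugation invariance.

Suppose all $\tau_{c,l}(Y)$ vanish. Let $\overline Y$ be the image of $\widetilde Y$ under the ring homomorphism $\cO L^\psi\to\cO((z))$, $g\mapsto z^{\psi(g)}$. Then $\tr(\overline Y^l)\in pl\,\cO((z))$ for all $l$. So in $\qq((z))[[u]]$ we have
\[
\det(I-u\overline Y)=\exp\Bigl(-\sum_{l\ge1}\tr(\overline Y^l)\frac{u^l}{l}\Bigr)=\exp(pq)
\]
for some $q\in u\,\cO((z))[[u]]$. Since $p^j/j!\in p\cO$ for $j\ge1$, this is congruent to $1$ modulo $p$. Looking at the top coefficient in $u$, we get $\det\overline Y\equiv0$ modulo $p$. Hence $Y$ is not invertible.
\end{proof}

\begin{Theorem}\label{t:central}
Let $G$, $\gf$ and $V$ be as above, and suppose $\F$ is a prime field. Then there is $g\in G$ with $\gf(g)\ne0$ whose centralizer maps onto a finite index subgroup of $\zz^k$. In particular, if $k\ge2$ then $G$ contains $\zz^2$.
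\end{Theorem}
\begin{proof}
Take $H$, $\psi$ and $Y$ from Lemma \ref{l:matrices}. Fix a nonzero $a\in\gf(H)$, and put $L=H\cap\gf^{-1}(\zz a)$, a normal subgroup of $H$. The matrix $Y_a=Y(a)$ is invertible over $\F L^\psi$. By Lemma \ref{l:trace}, $\tau_{c,l}(Y_a)\ne0$ for some $l\ge 1$ and some conjugacy class $c$ of $L$. Let $g\in c$. Using a lift $\widetilde Y_a$ with the same support as $Y_a$, we see that $\gf(g)=la$.

For $h\in H$, put $Z=Y(\gf(h))h^{-1}$. Both $Z$ and $Z^{-1}$ have entries supported in $N\cap H<L$. Since $Zh$ commutes with $Y_a$, we have $hY_ah^{-1}=Z^{-1}Y_aZ$. Conjugation by $h$ is an automorphism of $L$ preserving $\psi$, so
\[
\tau_{hch^{-1},l}(Y_a)=\tau_{hch^{-1},l}(hY_ah^{-1})=\tau_{c,l}(Y_a)\ne0.
\]
Thus every class $hch^{-1}$ meets the support of $\tr(\widetilde Y_a^{\,l})$. These classes all have the same value of $\psi$, and the support has only finitely many elements with that value. Hence the stabilizer of $c$, which is $L\,C_H(g)$, has finite index in $H$.

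Since $\gf(L)=\zz a$ and $la\in\gf(C_H(g))$, the subgroup $\gf(C_H(g))$ has finite index in $\zz^k$. If $k\ge2$, then $g$ commutes with an element whose image is independent of $\gf(g)$, and the two generate $\zz^2$.
\end{proof}

\section{Abelian subgroups}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{t:flat}]
We may assume $\rho\ge1$. Let $\gf:H\to\zz^\rho$ be a virtual fibering of rank $\rho$. Shrinking $H$, we may assume that it is RFRS and, in case (2), residually torsion-free nilpotent. The kernel $N$ is of type $FP_n(\F)$, and by Corollary \ref{c:add}(1) it is not $n$-acyclic. So $0<b_i(N)<\infty$ for some $i\le n$, and the same holds over the prime field of $\F$. Working over the prime field, Lemma \ref{l:shapiro} shows that $V=H_i(N;D_N)$ is a nonzero $D_N*H/N$-module of finite dimension over $D_N$, where $H/N\cong\zz^\rho$.

Part (1) now follows from Theorem \ref{t:central}. In case (2), Theorem \ref{t:split} gives a subgroup $A\cong\zz^\rho$ on which $\gf$ is injective. By Theorem \ref{t:main}, we can arrange that a given virtual fibering of rank $j$ forms the first $j$ coordinates of $\gf$. It is then injective on the rank $j$ subgroup of $A$ where the other coordinates vanish.
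\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hyp}]
Conditions (1) and (2) are equivalent by Theorem \ref{t:flat}(1), and (2) and (3) are equivalent by Theorem \ref{t:main}. If (3) holds, then $G$ is $n$-acyclic, as we may take the zero character. So $G$ has a virtual fibering of rank $1$, and (4) follows. Finally, (4) implies (2) by Lemma \ref{l:extend}.
\end{proof}

When the kernel is of type $FP(\F)$, the finiteness of $\rho_n$ comes for free, and we get a splitting theorem whose statement does not involve $L^2$-homology.

\begin{corollary}
Let $G$ be virtually RFRS and virtually residually torsion-free nilpotent; for example, let $G$ be a subgroup of a right-angled Artin group. If $N\nsgp G$ is of type $FP(\F)$ and $G/N\cong\zz^k$, then $G$ has a finite index subgroup of the form $N\rtimes\zz^k$.
\end{corollary}
\begin{proof}
We may assume $k\ge1$. The group $G$ is of type $FP(\F)$; take $n=\cd_\F G$. The kernel $K$ of any virtual fibering of rank $j$ is of type $FP_n(\F)$ and has dimension at most $n$, so it is of type $FP(\F)$. Fel'dman's theorem \cite[Theorem 5.5]{bieri} says that cohomological dimension over a field is additive for an extension whose kernel is of type $FP(\F)$ and whose quotient has finite dimension. So $n=\cd_\F K+j$, and $\rho_n(G)\le n$. By Theorem \ref{t:flat}(2), the map $G\to G/N$ is injective on a subgroup $A\cong\zz^k$, and $NA$ is the required subgroup.
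\end{proof}

\end{document}
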